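\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}

\begin{document}

\title{\large\bf A short proof of the classification of irreducible\\
Harish-Chandra modules over the loop-Virasoro algebra\thanks{AMS Subject
Classification: 17B10, 17B65, 17B68. Keywords: loop-Virasoro algebra,
Harish-Chandra module, evaluation module, Kac conjecture.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
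Guo, Lu and Zhao proved that an irreducible Harish-Chandra module over the
loop-Virasoro algebra which has neither a highest nor a lowest weight is an
evaluation module of the intermediate series. We give a short proof that uses
only the PBW theorem and linear algebra. It applies to $\Vir\otimes A$ for every
finitely generated commutative algebra $A$, and so also covers the truncated
Virasoro algebras.

Earlier proofs depend on Mathieu's classification for the Virasoro algebra.
Ours does not, and it includes a short proof of that classification.
\end{abstract}

\section{Introduction}

Weight modules with finite multiplicities occur throughout conformal field
theory and the theory of vertex algebras. The irreducible ones have been
classified for the Virasoro algebra and for many of its relatives. The answers
are easy to state, but the proofs are long. This paper gives a short proof in
the case of the loop-Virasoro algebra.

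We write $\C$, $\Z$ and $\N$ for the complex numbers, the integers and the
positive integers. The {\bf Virasoro algebra} $\Vir$ has a basis consisting of a
central element $c$ and elements $d_k$ ($k\in\Z$), with
$$[d_j,d_k]=(k-j)d_{j+k}+\delta_{j,-k}\frac{j^3-j}{12}\,c .$$
Kac conjectured that its irreducible Harish-Chandra modules are highest weight
modules, lowest weight modules and modules of the intermediate series. Kaplansky
and Santharoubane \cite{KS} settled the case of one-dimensional weight spaces,
and Mathieu \cite{Ma} proved the conjecture by reduction to positive
characteristic. Another proof comes from the work of Martin and Piard \cite{MP1}
and of Su \cite{Su}.

Throughout, $A$ is a finitely generated commutative associative $\C$-algebra with
$1$, and
$$\LL=\Vir\otimes A,\qquad [y\otimes a,y'\otimes b]=[y,y']\otimes ab .$$
The choice $A=\C[t^{\pm1}]$ gives the {\bf loop-Virasoro algebra}, the choice
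$A=\C[t]/\langle t^n\rangle$ gives a {\bf truncated Virasoro algebra}, and $A=\C$
gives $\Vir$. We put $d_k(a)=d_k\otimes a$ and identify $\Vir$ with
$\Vir\otimes1$. Let $\LL_k$ be the eigenspace of $\ad d_0$ for the eigenvalue
$k$, and let $\LL_\pm=\bigoplus_{k>0}\LL_{\pm k}$. Each $\LL_k$ is abelian, and
$\LL=\LL_-\oplus\LL_0\oplus\LL_+$.

Guo, Lu and Zhao \cite{GLZ} showed that, over the loop-Virasoro algebra, an
irreducible Harish-Chandra module is a highest weight module, a lowest weight
module or an evaluation module of the intermediate series. They use Mathieu's
theorem and the structure theory of \cite{MP2} to reduce to uniformly bounded
modules. They then pass to a finite-dimensional quotient of $A$, to one of its
local factors and to its residue field, and they finish by computing structure
constants in five cases. Savage \cite{Sa} extended the theorem to finitely
generated $A$ along similar lines. Cai, L\"u and Wang \cite{CLW} treated a larger
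class of algebras with the cover construction of Billig and Futorny \cite{BF};
see \cite{CDS} for a recent use of this method. It also depends on Mathieu's
theorem, which is needed to bound the weight spaces of the cover.

The proof below assumes none of these results. On a module with neither a highest
nor a lowest weight, $d_{-1}$ is bijective in all large weights. This identifies
those weight spaces with a single space $\C^N$, and two observations remain.
First, $d_{-1}(a)$ becomes a constant matrix, and any eigenvalue of this matrix is
the scalar by which $a$ is evaluated. Second, $d_{-2}$ becomes a rational
function of the weight which has a pole, whereas all traces are polynomials. This
forces the matrices of $d_1^2$ and $d_2$ to vanish at the pole, and that
determines the module.

As far as we know these two arguments are new, but several of their ingredients
are not. Normalizing the action of $d_{\pm1}$ and then solving for $d_{\pm2}$ is
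the approach of \cite{KS,MP1,Su}. Inverting a root vector, and considering traces
that are polynomial in the weight, are familiar from Mathieu's coherent families
\cite{Ma2}. Our use of the Leibniz rule in Section 4 follows the proof of the
Kleinecke--Shirokov theorem \cite{Kl}. The sources of Section 3 are given there.

Section 2 contains the definitions. In Section 3 we prove a vanishing criterion
for ideals of $\LL$ and use it to bound the weight spaces (Theorem
\ref{bounded}). In Section 4 we show that the modules in question are evaluation
modules (Theorem \ref{evaluation}). A reader who accepts Mathieu's theorem can
stop there. In Section 5 we prove Mathieu's theorem as well (Theorem
\ref{virasoro}) and state the classification (Theorem \ref{main}). The other
questions studied in \cite{GLZ}, on reducible modules and on the structure of
highest weight modules, are not considered here.

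\section{Modules over $\Vir$ and $\LL$}

For an $\LL$-module $V$ and $x\in\C$, put $V_x=\{v\in V\mid d_0v=xv\}$. We call
$x$ a {\bf weight} if $V_x\ne0$. The module is a {\bf Harish-Chandra module} if
$V=\bigoplus_xV_x$ and each $V_x$ is finite-dimensional. It is {\bf uniformly
bounded} if, in addition, the numbers $\dim V_x$ are bounded. A {\bf highest}
(resp.\ {\bf lowest}) {\bf weight module} is a module generated by a common
eigenvector of $\LL_0$ that is killed by $\LL_+$ (resp.\ $\LL_-$).

For $\alpha,\beta\in\C$, the $\Vir$-module $V(\alpha,\beta)$ of the {\bf
intermediate series} has a basis $v_x$ ($x\in\alpha+\Z$), with
\begin{equation}\label{density}
d_kv_x=(x+k\beta)v_{x+k},\qquad cv_x=0 .
\end{equation}
It is irreducible unless $\alpha\in\Z$ and $\beta\in\{0,1\}$. In that case it has
two composition factors, one of which is trivial \cite[Lecture 1]{KR}. In all
cases we write $V'(\alpha,\beta)$ for its nontrivial composition factor.

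Given a $\Vir$-module $W$ and a unital algebra homomorphism $\chi:A\to\C$, the
{\bf evaluation module} $W(\chi)$ is the space $W$ with $y\otimes a$ acting as
$\chi(a)y$.

Now let $V$ be an irreducible Harish-Chandra $\LL$-module. Its weights lie in one
coset $\alpha+\Z$, which we order in the obvious way. If there is a largest
weight, then $\LL_0$ has a common eigenvector of that weight, and $V$ is a highest
weight module. The case of a smallest weight is symmetric. So we only have to
study modules with the following property.
\begin{itemize}
\item[(H)] $V$ is an irreducible Harish-Chandra $\LL$-module whose weights lie in
$\alpha+\Z$ and are bounded neither above nor below.
\end{itemize}

Let $U$ be the enveloping algebra of $\LL$, and let $U_0$ be the centralizer of
$d_0$ in $U$. We recall that {\it each nonzero weight space $V_x$ of an irreducible
Harish-Chandra module is an irreducible $U_0$-module, and this $U_0$-module
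determines $V$}. Indeed, $U_0v=Uv\cap V_x=V_x$ for $0\ne v\in V_x$, and $V$ is the
quotient of $U\otimes_{U_0}V_x$ by the sum of all submodules in which the weight
$x$ does not occur.

\section{Uniform boundedness}

In this section we show that a module satisfying (H) is uniformly bounded. The
following lemma is a version of \cite[Lemma 1.6]{Ma} for ideals. The two
observations in the first paragraph of its proof come from \cite{GLZ}.

\begin{lemma}\label{vanish}
Suppose that $V$ satisfies {\rm(H)}, and let $a\in A$. Assume that there is a
nonzero $v\in V$ such that, for each $b\in aA$, we have $d_k(b)v=0$ for all
sufficiently large $k$. Then the ideal $\II=\Vir\otimes aA$ annihilates $V$.
\end{lemma}

\begin{proof}
Put $\II_k=\II\cap\LL_k$. By the bracket relations, the vectors with the stated
property form a submodule, so every vector has this property. Choose $m\in\N$
with $d_k(a)V_\alpha=0$ for all $k\ge m$. For $b\in A$ we have
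$[d_0(b),d_k(a)]=k\,d_k(ab)$, and $d_0(b)$ preserves $V_\alpha$. Hence
$\II_kV_\alpha=0$ for all $k\ge m$.

Let $w\in V_{\alpha+n}$ and $b\in aA$, and suppose that $n\ge1$, $k\ne0$ and
$k+n\ge m$. Since $d_{k+n}(b)$ kills $d_{-n}w\in V_\alpha$, we have
$$(k+2n)\,d_k(b)w=[d_{-n},d_{k+n}(b)]w=d_{-n}\,d_{k+n}(b)w .$$
The same holds with $k+n,k+2n,\dots$ in place of $k$, and $d_{k+jn}(b)w=0$ for
large $j$. Descending in $j$, we obtain
\begin{equation}\label{descent}
\II_kV_{\alpha+n}=0\qquad(n\ge1,\ k\ne0,\ k+n\ge m).
\end{equation}

Write $V=V^+\oplus V^-$, where $V^+=\bigoplus_{n\ge m+2}V_{\alpha+n}$ and $V^-$ is
the sum of the remaining weight spaces. By \eqref{descent}, $\II_kV^+\subset V^-$
for $k\ne0$. Also $\II_0V^+=0$, by \eqref{descent} and the equality
$\II_0=[d_{-1},\II_1]+[d_{-2},\II_2]$. The space $V^+$ is nonzero and stable under
$\LL_0+\LL_+$, so $V=U(\LL_-)V^+$ by the PBW theorem. As $\II$ is an ideal,
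$$\II V\subset U(\LL_-)\,\II V^+\subset V^- .$$
Thus $\II V$ is a proper submodule, and so it is zero.
\end{proof}

The dimension count in the next proof is standard; compare \cite[Lemma 1.7]{Ma}.

\begin{theorem}\label{bounded}
A module $V$ satisfying {\rm(H)} is uniformly bounded.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_r$ generate $A$, and let $n\in\N$. Suppose that
$v\in V_{\alpha-n}$ is killed by
$$d_n,\quad d_n(a_1),\ \dots,\ d_n(a_r),\quad d_{n+1}.$$
The Lie algebra generated by $d_n$ and $d_{n+1}$ contains $d_k$ for all large $k$.
So the subspace $\{b\in A\mid d_k(b)v=0\text{ for all large }k\}$ contains $1$.
Taking brackets with $d_n(a_i)$ shows that this subspace is stable under
multiplication by $a_i$, so it equals $A$. Since $\LL V\ne0$, Lemma \ref{vanish}
with $a=1$ forces $v=0$. Therefore
$$\dim V_{\alpha-n}\le(r+1)\dim V_\alpha+\dim V_{\alpha+1}.$$
Twisting $V$ by the automorphism $d_k(b)\mapsto-d_{-k}(b)$,
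$c\otimes b\mapsto-c\otimes b$ bounds $\dim V_{\alpha+n}$ in the same way.
\end{proof}

\section{Reduction to evaluation modules}

In this section we prove that a module satisfying (H) is an evaluation module. We
first identify its high weight spaces with one another.

\begin{lemma}\label{bijective}
If $V$ satisfies {\rm(H)}, then there is $x_0\in\alpha+\Z$ such that
$d_{-1}:V_{x+1}\to V_x$ is bijective for all $x\ge x_0$.
\end{lemma}

\begin{proof}
Suppose that $0\ne v\in V_x$, $d_{-1}v=0$ and $\operatorname{Re}x>0$. The formula
$$d_{-1}d_1^nv=n(2x+n-1)\,d_1^{n-1}v$$
shows that $d_1^nv$ is killed by $d_{-1}^{n+1}$ but not by $d_{-1}^n$. So if such
vectors $v_1,\dots,v_s$ exist in weights $x_1<\dots<x_s$, then the vectors
$d_1^{x_s-x_i}v_i\in V_{x_s}$ are linearly independent. Theorem \ref{bounded}
bounds $s$, so $d_{-1}$ is injective on $V_x$ for all large $x$. Then $\dim V_x$ is
eventually nonincreasing, and hence eventually constant.
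\end{proof}

Let $N$ be the common dimension of the spaces $V_x$, $x\ge x_0$. By (H), $N\ge1$.
{\it We fix bases of these spaces that are carried to one another by $d_{-1}$.}
Linear maps between them become $N\times N$ matrices, and $d_{-1}$ becomes the
identity matrix.

\begin{theorem}\label{evaluation}
Suppose that $V$ satisfies {\rm(H)}. Then there is a unital homomorphism
$\chi:A\to\C$ such that $y\otimes a$ acts on $V$ as $\chi(a)y$ for all $y\in\Vir$
and $a\in A$. In particular, $V$ is irreducible over $\Vir$.
\end{theorem}

\begin{proof}
Let $a\in A$ and $f=d_{-1}(a)$. Since $f$ commutes with $d_{-1}$, the matrix $S$ of
$f:V_{x+1}\to V_x$ is the same for all $x\ge x_0$. After subtracting a scalar from
$a$, we may assume that $S$ is singular. We shall show that $\Vir\otimes aA$ then
annihilates $V$. It follows that the proper ideal
$\{a\in A\mid(\Vir\otimes aA)V=0\}$ has codimension one, which is the assertion.

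Choose a nonzero $v\in V_{x_0+N+1}$ with $fv=0$. Then
\begin{equation}\label{adf}
f^juv=\bigl((\ad f)^ju\bigr)v\qquad(u\in U,\ j\ge0).
\end{equation}
We also have
\begin{equation}\label{image}
(\ad f)^n\LL_{k+n}=d_k\otimes a^nA\qquad(k\ge0,\ n\ge1).
\end{equation}

\claim{1} {\it Let $m\le N$, and let $y_i\in\LL_{k_i}$ with $k_i\ge0$ for
$1\le i\le m$. Then $f^Ny_1\cdots y_mv=0$.}

\smallskip
Put $w=y_1\cdots y_mv$ and $j=k_1+\dots+k_m+m+1$. As $\LL_{-1}$ is abelian,
$(\ad f)^{k_i+2}y_i=0$. So $f^jw=0$ by \eqref{adf} and the Leibniz rule. This
equation takes place in the weight $x_0+N-m\ge x_0$, so it says that $S^j$ kills
the coordinate vector of $w$. Since $S$ is an $N\times N$ matrix, $S^N$ kills that
vector too. This proves the claim.

\medskip
Taking $m=1$ and using \eqref{adf} and \eqref{image}, we find that
$d_k\otimes a^NA$ kills $v$ for all $k\ge0$. By Lemma \ref{vanish},
$\Vir\otimes a^NA$ annihilates $V$. It remains to lower the exponent.

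\claim{2} {\it If $n\ge1$ and $\Vir\otimes a^{n+1}A$ annihilates $V$, then so does
$\Vir\otimes a^nA$.}

\smallskip
Take $y_1,\dots,y_N$ as in Claim 1. For $j>n$, the element $(\ad f)^jy_i$ acts as
zero. So only one term survives in the Leibniz rule:
$$0=f^{nN}y_1\cdots y_Nv
=\frac{(nN)!}{(n!)^N}\,\bigl((\ad f)^ny_1\bigr)\cdots\bigl((\ad f)^ny_N\bigr)v .$$
By \eqref{image}, every product of $N$ elements $d_k(b)$ with $k\ge0$ and
$b\in a^nA$ kills $v$. Let $u$ be a longest product of such elements, possibly
empty, with $uv\ne0$. Then all these elements kill $uv$, and Lemma \ref{vanish}
gives the claim.

\medskip
Applying Claim 2 for $n=N-1,\dots,1$ finishes the proof.
\end{proof}

\section{Classification of Harish-Chandra modules over $\LL$}

In this section we treat the case $A=\C$, which is Mathieu's theorem, and then
collect the results. Scalars are identified with scalar matrices.

\begin{theorem}\label{virasoro}
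If a $\Vir$-module $V$ satisfies {\rm(H)}, then $V\cong V'(\alpha,\beta)$ for some
$\beta\in\C$.
\end{theorem}

\begin{proof}
By Schur's lemma $c$ acts as a scalar, which we also denote by $c$. For $x\ge x_0$,
let $D(x)$, $G(x)$ and $T(x)$ be the matrices of
$$d_1:V_x\to V_{x+1},\qquad d_2:V_x\to V_{x+2},\qquad d_{-2}:V_{x+2}\to V_x$$
in the bases of Section 4. The matrix of $d_1^2$ on $V_x$ is $F(x)=D(x+1)D(x)$.

The relations $[d_{-1},d_1]=2d_0$ and $[d_{-1},d_2]=3d_1$ say that
$D(x)-D(x-1)=2x$ and $G(x)-G(x-1)=3D(x)$. Hence there are constant matrices $P$ and
$Q$ with
\begin{equation}\label{DG}
D(x)=x(x+1)+P,\qquad G(x)=x(x+1)(x+2)+3xP+Q .
\end{equation}
In this way we regard $D$, $F$ and $G$ as polynomials in $x$. Let $\EE$ be the
unital algebra of matrices generated by $P$ and $Q$. The relations
$[d_{-2},d_1^2]=3(d_{-1}d_1+d_1d_{-1})$ and $[d_{-2},d_2]=4d_0-c/2$ give, for
$x\ge x_0+2$,
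\begin{align}
T(x)F(x)-F(x-2)T(x-2)&=6x^2+6P,\label{TF}\\
T(x)G(x)-G(x-2)T(x-2)&=4x-c/2 .\label{TG}
\end{align}

\claim{1} {\it For large $x$, the matrix $T(x)$ lies in $\EE$ and is given by a
rational function of $x$. Moreover, $xT(x)\to1$ as $x\to\infty$.}

\smallskip
By \eqref{DG}, we have $F(x)=x^4+4x^3+O(x^2)$ and $G(x)=x^3+3x^2+O(x)$. So these
matrices are invertible for large $x$, and their inverses lie in $\EE$.
Eliminating $T(x-2)$ from \eqref{TF} and \eqref{TG} gives $\Phi_x(T(x))=R(x)$,
where
\begin{align*}
\Phi_x(X)&=F(x-2)^{-1}XF(x)-G(x-2)^{-1}XG(x),\\
R(x)&=F(x-2)^{-1}(6x^2+6P)-G(x-2)^{-1}(4x-c/2)=2x^{-2}+O(x^{-3}).
\end{align*}
The two leading coefficients of $F$ and of $G$ are scalars. So, as a linear
operator on $M_N(\C)$,
$$\Phi_x=(1+8x^{-1})\,\mathrm{id}-(1+6x^{-1})\,\mathrm{id}+O(x^{-2})
=2x^{-1}\,\mathrm{id}+O(x^{-2}).$$
Thus $\Phi_x$ is invertible for large $x$, and $T(x)=\Phi_x^{-1}(R(x))$ is a
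rational function equal to $x^{-1}+O(x^{-2})$. Its values lie in $\EE$, because
$\Phi_x$ preserves $\EE$ and $R(x)\in\EE$. This proves the claim.

\medskip
We increase $x_0$ so that Claim 1 holds for all $x\ge x_0$. The algebra
$\Vir_\pm$ is generated by $d_{\pm1}$ and $d_{\pm2}$. So by the PBW theorem, $U_0$
is spanned by the products of degree zero of the form
\begin{equation}\label{span}
(\text{a word in }d_{-1},d_{-2})\,(\text{a word in }d_1,d_2)\,d_0^{\,i}c^{\,j}.
\end{equation}
When applied to $V_x$, such a product passes only through weights $\ge x$. Hence
the matrix of any $u\in U_0$ on $V_x$, $x\ge x_0$, lies in $\EE$ and is rational in
$x$. In particular $\EE$ acts irreducibly on $\C^N$, because $U_0$ acts irreducibly
on $V_x$. By Burnside's theorem, $\EE=M_N(\C)$.

\claim{2} {\it For each $u\in U_0$, the rational function
$\tau_u(x)=\tr(u|_{V_x})$ is a polynomial.}

\smallskip
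It is enough to treat monomials $u=d_{k_1}\cdots d_{k_n}$ of degree zero. We use
induction on $n$, starting from $\tau_1=N$. Write $u=u'd_k$. If $k=0$, then
$\tau_u(x)=x\,\tau_{u'}(x)$. Suppose that $k\ne0$. The trace of $u'd_k$ on
$V_{x-k}$ equals the trace of $d_ku'$ on $V_x$, so
$$\tau_u(x-k)-\tau_u(x)=\tau_{[d_k,u']}(x).$$
The right side is a polynomial, since $[d_k,u']$ acts as a linear combination of
shorter monomials. So the finite set of poles of $\tau_u$ is invariant under
translation by $k$, and it must be empty. This proves the claim.

\claim{3} {\it There is $z\in\C$ with $F(z)=G(z)=0$. Moreover, $N=1$.}

\smallskip
By \eqref{DG}, the elements
$$p=d_{-1}d_1-d_0(d_0+1),\qquad q=d_{-1}^2d_2-d_0(d_0+1)(d_0+2)-3d_0p$$
of $U_0$ act by $P$ and $Q$ on every $V_x$ with $x\ge x_0$. Since $\EE=M_N(\C)$, for
each matrix unit $E_{ij}$ there is $u_{ij}\in U_0$ that acts by $E_{ij}$ on all of
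these spaces. The trace of $u_{l1}\,d_{-2}\,u_{1k}\,d_2$ on $V_x$ is
$$\tr\bigl(E_{l1}T(x)E_{1k}G(x)\bigr)=T_{11}(x)\,G_{kl}(x).$$
By Claim 2 this is a polynomial for all $k$ and $l$. Replacing $d_2$ by $d_1^2$, we
see that $T_{11}F_{kl}$ is a polynomial as well. But $xT_{11}(x)\to1$, so the
rational function $T_{11}$ is not a polynomial, and it has a pole $z\in\C$. Every
entry of $F$ and $G$ must vanish at $z$. By \eqref{DG}, the equation $G(z)=0$
expresses $Q$ as a polynomial in $P$. So $M_N(\C)=\EE$ is commutative, and $N=1$.
This proves the claim.

\medskip
It remains to identify $V$. Write $P=\beta(1-\beta)$, so that
$D(x)=(x+\beta)(x+1-\beta)$. The roots of $F$ are $\beta-1$, $\beta-2$, $-\beta$ and
$-\beta-1$. Replacing $\beta$ by $1-\beta$ if necessary, we may assume that
$z\in\{\beta-1,\beta-2\}$.

Rescale the basis of $V(\alpha,\beta)$ in large weights so that $d_{-1}$ has matrix
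$1$. By \eqref{density}, the matrices of $d_1$, $d_2$ and $d_{-2}$ are then $D(x)$,
$$G_\beta(x)=(x+2\beta)(x+1-\beta)(x+2-\beta),\qquad
T_\beta(x)=\frac{x+2-2\beta}{(x+1-\beta)(x+2-\beta)} .$$
These also satisfy \eqref{DG}--\eqref{TG}, with the same $P$, with some constant in
place of $Q$, and with $0$ in place of $c$. So $G-G_\beta$ is constant. It vanishes
at $z$, and hence $G=G_\beta$. By \eqref{TF}, the rational function $(T-T_\beta)F$
has period $2$, so it is a constant $\kappa$. Now $\kappa G/F=TG-T_\beta G_\beta$ is
a polynomial, while $\deg G<\deg F$. Hence $\kappa=0$ and $T=T_\beta$. Finally,
\eqref{TG} gives $c=0$.

For large $x$, the products \eqref{span} therefore act on $V_x$ and on
$V(\alpha,\beta)_x\cong V'(\alpha,\beta)_x$ by the same scalars. These
$U_0$-modules are isomorphic, so $V\cong V'(\alpha,\beta)$ by Section 2.
\end{proof}

Theorems \ref{evaluation} and \ref{virasoro} together give the classification of
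\cite{GLZ}, and its extension to finitely generated $A$ in \cite{Sa}.

\begin{theorem}\label{main}
An irreducible Harish-Chandra module over $\Vir\otimes A$ is a highest weight
module, a lowest weight module, or an evaluation module $V'(\alpha,\beta)(\chi)$,
where $\alpha,\beta\in\C$ and $\chi:A\to\C$ is a unital homomorphism. In the last
case:

{\rm(a)} for the loop-Virasoro algebra, there is a nonzero $e\in\C$ such that
$y\otimes t^j$ acts as $e^jy$ for all $y\in\Vir$ and $j\in\Z$;

{\rm(b)} for a truncated Virasoro algebra, the ideal $\Vir\otimes tA$ acts as zero.
\end{theorem}

\begin{proof}
If the module is neither a highest nor a lowest weight module, it satisfies (H).
By Theorem \ref{evaluation} it is $W(\chi)$ for a $\Vir$-module $W$ satisfying (H),
and $W\cong V'(\alpha,\beta)$ by Theorem \ref{virasoro}. In (a) the element $t$ is
invertible, so $e=\chi(t)\ne0$. In (b) it is nilpotent, so $\chi(t)=0$.
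\end{proof}

\end{document}
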